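\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}

\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mT}{{\mathbb T}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{A short proof of the non-denseness\\ of factorable matrix functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the following theorem of Brudnyi, Rodman and
Spitkovsky. If the dual of a connected compact abelian group contains $\mZ^3$,
then over any admissible algebra, and for every $n\geq2$, infinitely many
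components of the group of invertible $n\times n$ matrix functions miss the
closed subgroup generated by the factorable ones. The proof uses a single
integral, the Haar mean of $\tr(A^{-1}dA)^3$. This integral is additive and
locally constant, it vanishes on each factor of a factorization, and it does
not vanish on an explicit trigonometric polynomial. Triangularizable matrix
functions are covered by the same argument.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a torsion free abelian group with a translation invariant
linear order $\preceq$, and put $\Gamma_\pm=\{j\in\Gamma:\pm j\succeq0\}$. The
dual $G$ of the discrete group $\Gamma$ is compact and connected. We write $G$
multiplicatively, $\langle j,g\rangle$ for the pairing, and $dg$ for the Haar
measure of total mass one. A function $f$ in the algebra $C(G)$ of continuous
complex functions has the {\em Bohr--Fourier coefficients} and {\em spectrum}
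\[
\widehat f(j)=\int_G f(g)\overline{\langle j,g\rangle}\,dg,\qquad
\sigma(f)=\{j\in\Gamma:\widehat f(j)\neq0\}.
\]
The linear span $P(G)$ of the characters is dense in $C(G)$; its elements are
called polynomials. For a unital ring $R$, the group of invertible $n\times n$
matrices over $R$ is written $GL(R^{n\times n})$. The uniform norm
$\|\cdot\|_\infty$ of a matrix function is the supremum of the operator norms
of its values.

Following \cite{BRS}, we call a unital Banach algebra $\cB\subseteq C(G)$
{\em admissible} if it contains $P(G)$ as a dense subset and contains $1/f$
whenever $f\in\cB$ has no zeros. Two examples are $C(G)$ and the Wiener algebra
of absolutely convergent Bohr--Fourier series. Point evaluations are
multiplicative functionals on $\cB$, so the inclusion $\cB\to C(G)$ is
continuous. By Cramer's rule,
\begin{equation}\label{cramer}
GL(\cB^{n\times n})=\cB^{n\times n}\cap GL(C(G)^{n\times n}).
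\end{equation}
Put $\cB_\pm=\{f\in\cB:\sigma(f)\subseteq\Gamma_\pm\}$, and define $P(G)_\pm$
in the same way. A matrix function $A$ is {\em $\cB$-factorable} if
\begin{equation}\label{fact}
A=A_-DA_+,\qquad A_\pm\in GL(\cB_\pm^{n\times n}),
\end{equation}
where $D$ is a diagonal matrix with characters on the diagonal. The set of all
such $A$ is denoted by $GLF(\cB^{n\times n})$.

For the Wiener algebra and $\Gamma=\mZ$, Gohberg and Krein \cite{GK} showed
that every invertible matrix function is factorable. For $\Gamma=\mR$, the
almost periodic case, Karlovich and Spitkovsky found invertible matrix
functions that are not; see \cite{BKS}. It remained conceivable that the
factorable matrix functions are always dense among the invertible ones.
Brudnyi, Rodman and Spitkovsky \cite{BRS} confirmed this for $n=1$ and for
subgroups of ${\mathbb Q}$, and disproved it in a strong form when $n\geq2$
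and $\Gamma$ contains $\mZ^3$.

Their proof of the negative result is the only earlier one we know of. It
analyzes homotopy classes of maps from tori to unitary groups, represents $G$
as an inverse limit of tori, and follows a nontrivial class through that limit
by means of finite coverings. It also relies on a theorem from a separate paper
\cite{BRS0}, that the groups $GL(C(G)_\pm^{n\times n})$ are pathwise connected.
The proof given here needs none of these steps. It works directly on $G$, and
its only topological input is the degree formula for one explicit map.

\section{Description of results}

We prove the following statement, which is \cite[Theorem 2.1]{BRS}.

\begin{Tm}\label{main}
Suppose that $\Gamma$ has a subgroup isomorphic to $\mZ^3$, that $\cB$ is
admissible, and that $n\geq2$. Then infinitely many pathwise connected
components of $GL(\cB^{n\times n})$ are disjoint from the smallest closed
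subgroup of $GL(\cB^{n\times n})$ containing $GLF(\cB^{n\times n})$.
In particular, this subgroup is not dense in $GL(\cB^{n\times n})$.
\end{Tm}

In Section 3 we construct a locally constant homomorphism
$w:GL(C(G)^{n\times n})\to({\mathbb C},+)$. Section 4 exhibits a matrix
polynomial on which $w\neq0$. In Section 5 we show that $w$ vanishes on
factorable matrix functions, and the theorem follows. Section 6 treats
triangularizable matrix functions.

Several ingredients come from earlier work. The idea of pulling back a map
$\mT^3\to SU_2$ of degree one is that of \cite{BRS}. The invariant $w$ is, up
to normalization, the three-dimensional winding number, or odd Chern number.
Defining such numbers from a group action and an invariant trace goes back to
Connes \cite{Co}; see also \cite{PS}. The identity behind their additivity is
known as the Polyakov--Wiegmann formula \cite{PW}. These numbers are used for
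half-space Toeplitz extensions in \cite{SS}, and together with Wiener--Hopf
factorization for quarter-plane operators in \cite{Ha}. Our polynomial is the
Wilson--Dirac symbol, whose winding number was computed in \cite{GJK}. Nothing
from these papers is assumed below. What we add is the observation that,
with $w$ defined on $G$ itself, the factors $A_\pm$ are disposed of by the
classical multiplicativity of the Haar integral on $C(G)_\pm$
(Lemma~\ref{analytic}).

\section{Connected components: an invariant}

From now on $j_1,j_2,j_3\in\Gamma$ are fixed and linearly independent over
$\mZ$. Since the group $\mR^3$ is divisible, there is a homomorphism
$\lambda=(\lambda_1,\lambda_2,\lambda_3):\Gamma\to\mR^3$ taking $j_1,j_2,j_3$
to the standard basis. For $x\in\mR^3$ define $h_x\in G$ by
\[
\langle j,h_x\rangle=e^{i\lambda(j)\cdot x},\qquad j\in\Gamma,
\]
so that $h_{x+y}=h_xh_y$. Call $f\in C(G)$ {\em smooth} if
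$x\mapsto f(\,\cdot\,h_x)$ is a $C^\infty$ map from $\mR^3$ to $C(G)$, and let
$\partial_kf$, $k=1,2,3$, be the partial derivatives of this map at $x=0$.
Multiplication and inversion in a Banach algebra are $C^\infty$. Hence the
smooth functions form an inverse closed subalgebra $\cS$ of $C(G)$, on which the
$\partial_k$ act as commuting derivations. We have $P(G)\subseteq\cS$ and
\begin{equation}\label{der}
\partial_k\langle j,\cdot\rangle=i\lambda_k(j)\langle j,\cdot\rangle,
\qquad\qquad \int_G\partial_kf\,dg=0\quad(f\in\cS),
\end{equation}
the second formula by the translation invariance of $dg$.

We use differential forms in $dx_1,dx_2,dx_3$ with coefficients in
$\cS^{n\times n}$, setting $dA=\sum_k\partial_kA\,dx_k$ and omitting wedge
signs. As the $\partial_k$ are commuting derivations, $d^2=0$ and the usual
Leibniz rule holds. The integral of a scalar form $f\,dx_1dx_2dx_3$ means
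$\int_Gf\,dg$. By \eqref{der}, exact $3$-forms have integral zero.
For $A\in GL(\cS^{n\times n})$ put
\begin{equation}\label{w}
w(A)=\int\tr\bigl((A^{-1}dA)^3\bigr)
=3\int_G\tr\bigl(L_1[L_2,L_3]\bigr)\,dg,\qquad L_k=A^{-1}\partial_kA,
\end{equation}
where $[X,Y]=XY-YX$.

\begin{Pn}\label{hom}
The function $w$ extends to a homomorphism
$GL(C(G)^{n\times n})\to({\mathbb C},+)$ that is constant on every open ball of
$C(G)^{n\times n}$ consisting of invertible elements.
\end{Pn}

\begin{pf}
For $A,B\in GL(\cS^{n\times n})$ let $\alpha=A^{-1}dA$ and $\beta=(dB)B^{-1}$.
Then
\[
(AB)^{-1}d(AB)=B^{-1}(\alpha+\beta)B,\qquad d\alpha=-\alpha^2,\qquad
d\beta=\beta^2,
\]
and so $d(\alpha\beta)=-\alpha^2\beta-\alpha\beta^2$. The trace of a product of
three $1$-forms is unchanged by cyclic permutations. Therefore
\[
\tr\bigl((\alpha+\beta)^3\bigr)=\tr(\alpha^3)+\tr(\beta^3)-3\,d\tr(\alpha\beta),
\]
and integration gives $w(AB)=w(A)+w(B)$.

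Now let $A,B$ be smooth elements of a ball as in the statement, and put
$A_t=A+t(B-A)$. Fix $t\in[0,1]$ and let $Y=A_t^{-1}(B-A)$. By additivity,
\[
w(A_{t+s})-w(A_t)=w(I+sY)=O(s^3)\qquad(s\to0),
\]
because for $I+sY$ each of the three matrices $L_k=s(I+sY)^{-1}\partial_kY$ in
\eqref{w} is uniformly $O(s)$. Thus $t\mapsto w(A_t)$ has derivative zero, and
$w(A)=w(B)$.

Since $\cS$ is dense in $C(G)$, we may define $w(A)$ for any
$A\in GL(C(G)^{n\times n})$ as the common value of $w$ on the smooth matrix
functions sufficiently close to $A$. This extension is constant on the balls in
question, and it is additive by the continuity of multiplication.
\end{pf}

\section{Example}

We use angular coordinates $x=(x_1,x_2,x_3)$, taken modulo $2\pi$, on the torus
$\mT^3$. The group $SU_2$ is the unit sphere in the real Euclidean space with
orthonormal basis
\[
I,\qquad E_1=\begin{bmatrix}i&0\\0&-i\end{bmatrix},\qquad
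E_2=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad
E_3=\begin{bmatrix}0&i\\i&0\end{bmatrix},
\]
in which the squared length of a matrix is its determinant. Let
\begin{equation}\label{Q}
Q(x)=(\cos x_1+\cos x_2+\cos x_3-2)\,I+\sum_{k=1}^3(\sin x_k)\,E_k.
\end{equation}
At the points where all three sines vanish, $Q$ equals $I$ if $x=0$, and
$-I$, $-3I$ or $-5I$ otherwise. Hence $Q$ is everywhere invertible, and
\[
Q=rU,\qquad r=\sqrt{\det Q}>0,
\]
where $U:\mT^3\to SU_2$ is smooth and takes the value $I$ only at $x=0$. Define
\[
p:G\to\mT^3,\quad
p(g)=\bigl(\langle j_1,g\rangle,\langle j_2,g\rangle,\langle j_3,g\rangle\bigr),
\qquad F=Q\circ p\in P(G)^{2\times2}.
\]

\begin{Pn}\label{example}
$w(F)\neq0$.
\end{Pn}

\begin{pf}
Multiplying $g$ by $h_x$ adds $x$ to the angular coordinates of $p(g)$. So
for $\varphi\in C^\infty(\mT^3)$ we have $\varphi\circ p\in\cS$ and
$\partial_k(\varphi\circ p)=(\partial\varphi/\partial x_k)\circ p$. Moreover,
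\[
\int_G\varphi\circ p\,dg=(2\pi)^{-3}\int_{\mT^3}\varphi\,dx .
\]
Indeed, this holds for the characters of $\mT^3$ because $j_1,j_2,j_3$ are
independent, and in general by uniform approximation. The commutator in
\eqref{w} vanishes for the scalar matrix function $(r\circ p)I$. Consequently
\[
w(F)=w(U\circ p)=(2\pi)^{-3}\int_{\mT^3}U^*\omega,
\]
where $\omega$ is the $3$-form $\tr\bigl((u^{-1}du)^3\bigr)$ on $SU_2$.

We apply the degree formula \cite[Chapter 4, \S8]{GP}: for a smooth map $U$
between closed connected oriented manifolds of equal dimension and a form
$\omega$ of top degree, $\int U^*\omega=\deg U\cdot\int\omega$, where $\deg U$
is the signed number of preimages of any regular value. Our form $\omega$ is
left invariant, and at the identity
\[
\omega(E_1,E_2,E_3)=3\tr\bigl(E_1[E_2,E_3]\bigr)=6\tr(E_1^2)=-12.
\]
So it vanishes nowhere, and $\int_{SU_2}\omega\neq0$. The only preimage of $I$
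under $U$ is $x=0$, where $U(x)=I+\sum_kx_kE_k+O(|x|^2)$. Thus $I$ is a regular
value and $\deg U=\pm1$.
\end{pf}

\section{The invariant on factorable matrix functions}

\begin{La}\label{analytic}
If $A\in GL(C(G)_+^{n\times n})$ or $A\in GL(C(G)_-^{n\times n})$, then
$w(A)=0$.
\end{La}

\begin{pf}
Since $w$ does not depend on the order, which may be reversed, it suffices to
treat the sign $+$.

We first recall two standard facts, with proofs; cf.\ \cite[Chapter 8]{Ru}.
The first is that $P(G)_+$ is dense in the closed subspace $C(G)_+$. Indeed, by
uniform continuity, $f\in C(G)_+$ is approximated by convolutions $f*q$ with
$q\in C(G)$. By density we may take $q\in P(G)$, and then
$f*q=\sum_j\widehat f(j)\widehat q(j)\langle j,\cdot\rangle\in P(G)_+$.
The second is that $C(G)_+$ is a Banach algebra on which the integral is
multiplicative. Indeed, a sum of two elements of $\Gamma_+$ lies in $\Gamma_+$,
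and is zero only if both are. So $P(G)_+$ is an algebra on which the integral is
multiplicative, and both properties pass to the closure. In particular,
\[
J=\Bigl\{f\in C(G)_+:\int_Gf\,dg=0\Bigr\}
\]
is an ideal of $C(G)_+$.

The group $GL(C(G)_+^{n\times n})$ is open in $C(G)_+^{n\times n}$, and $w$ is
locally constant. We may therefore assume that $A$ has entries in $P(G)_+$,
while $A^{-1}$ still has entries in $C(G)_+$. By \eqref{der}, the entries of
$\partial_kA$ lie in $J$. Hence so do the entries of $L_k=A^{-1}\partial_kA$,
and so does the integrand $\tr(L_1[L_2,L_3])$ in \eqref{w}. Its integral is
thus zero.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
By Proposition \ref{hom} and the continuity of the inclusion $\cB\to C(G)$, the
restriction of $w$ to $GL(\cB^{n\times n})$ is a locally constant homomorphism.
It is therefore constant on pathwise connected components, and its kernel $K$ is
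a closed subgroup. In a factorization \eqref{fact} we have $w(A_\pm)=0$ by
Lemma \ref{analytic}, and $w(D)=0$ by \eqref{w}, since diagonal matrices commute.
So $K$ contains $GLF(\cB^{n\times n})$, and with it the closed subgroup that this
set generates.

The matrix polynomials
\begin{equation}\label{Fm}
F_m=\diag(F^m,I_{n-2}),\qquad m=1,2,\ldots,
\end{equation}
belong to $GL(\cB^{n\times n})$ by \eqref{cramer}. The identity block contributes
nothing to \eqref{w}, so $w(F_m)=m\,w(F)$. By Proposition \ref{example} these
numbers are distinct and nonzero. Hence the components of $F_1,F_2,\ldots$ are
distinct, and none of them meets $K$.
\end{pf}

\section{Triangularizable matrix functions}

A matrix function is {\em $\cB$-triangularizable} if it has the form
\eqref{fact} with $D$ replaced by an upper triangular
$T\in GL(\cB^{n\times n})$. The first assertion below is
\cite[Theorem 8.1]{BRS}, whose original proof also uses the density of
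factorable scalar functions. The second gives explicit polynomials and
neighborhoods of the kind whose existence is shown in
\cite[Corollary 5.4]{BRS}.

\begin{Tm}
Under the hypotheses of Theorem \ref{main}, let ${\mathcal T}$ be the smallest
closed subgroup of $GL(\cB^{n\times n})$ containing all $\cB$-triangularizable
matrix functions. Then ${\mathcal T}$ misses infinitely many pathwise connected
components of $GL(\cB^{n\times n})$, namely those of the polynomials \eqref{Fm}.
Moreover, $\|F_m-A\|_\infty\geq1$ for all $A\in{\mathcal T}$ and $m\geq1$.
\end{Tm}

\begin{pf}
Let $T$ be invertible and upper triangular. To compute $w(T)$ we may assume, by
approximation, that its entries are polynomials. The matrices $L_k$ are then
upper triangular, so $L_1[L_2,L_3]$ has zero diagonal and $w(T)=0$. With
Lemma \ref{analytic} this gives ${\mathcal T}\subseteq K$, and the first
assertion follows.

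Expanding the squares of the coefficients in \eqref{Q}, we find
\[
r^2=\det Q=1+2\sum_{k<l}(1-\cos x_k)(1-\cos x_l)\geq1.
\]
Since $Q=rU$ with $U$ unitary, $\|F_m^{-1}\|_\infty\leq1$. So the open ball of
radius $1$ about $F_m$ in $C(G)^{n\times n}$ consists of invertible elements.
By Proposition \ref{hom}, $w$ equals $m\,w(F)\neq0$ on this ball, which
therefore misses ${\mathcal T}$.
\end{pf}

For instance, take $\Gamma=\mR$ and $(j_1,j_2,j_3)=(1,\sqrt2,\sqrt3)$. The almost
periodic polynomial $t\mapsto Q(t,\sqrt2\,t,\sqrt3\,t)$ is invertible, and its
uniform distance from every factorable almost periodic matrix function is at
least $1$.

\end{document}
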